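# Cubes, braces and the homology of spaces of long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai showed that the rational Browder bracket on the totalization of a multiplicative operad agrees with the Gerstenhaber bracket on the associated graded of homology. We lift this to a map of $E_2$-algebras over every commutative ring, with no hypothesis on the operad. We prove the conjecture that on spaces of long knots the McClure–Smith action agrees with Budney's geometric action. In positive characteristic we remove the associated graded in a range, compute the next-order terms mod 2, and show that for framed knots it cannot be removed in general.

## 1. Introduction

A *multiplicative operad* is a non-symmetric operad $O$ under the operad $As$, where $As(k)=*$ for $k\ge0$. It determines a cosimplicial object $O^\bullet$. If $O$ is topological, the homotopy limit $\operatorname{Tot}O$ of $O^\bullet$ carries the $E_2$-action of McClure and Smith [MS1]. If $P$ is a multiplicative dg operad, its normalized Hochschild complex $CH(P)=\prod_sN^sP[-s]$ carries the brace action [MS2, BB]. We write $HH(P)$ for its homology.

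Bousfield [Bo] defined a comparison map
$$\varphi:C_*(\operatorname{Tot}O;R)\longrightarrow CH(C_*(O;R)).$$
The target has a spectral sequence with $E^2=HH(H_*(O;R))$. We say that a class $x$ *has symbol* $\bar x\in E^2_{-s,q}$ if $\varphi(x)$ is represented by a cycle $(x_l)_{l\ge s}$ whose component $x_s$ represents $\bar x$. A symbol may be zero.

Let $K_n$, $K_n^{fr}$ and $\bar K_n$ be the spaces of long knots in $\mathbb R^n$, of framed long knots, and of long knots modulo immersions. Let $X_n$ be the Kontsevich operad and $fX_n=X_n\rtimes SO(n)$. For $n\ge4$ we have $\bar K_n\simeq\operatorname{Tot}X_n$ [Si] and $K_n^{fr}\simeq\operatorname{Tot}fX_n$ [Sal]. Both spaces also carry Budney's little 2-cubes action [Bu1, ST]. The homology of $X_n$ lies in degrees $w(n-1)$, and we call $w$ the *weight*.

### Previous results

* Sakai [Sak] proved a result announced by Salvatore [Sal]. If $O(0)=*$ and Bousfield's convergence conditions hold, the rational Browder bracket $\lambda$ induces the Gerstenhaber bracket on the associated graded.
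* Songhafouo Tsopméné [So] and Moriya [Mo] removed the associated graded for $X_n$, $n\ge4$, in characteristic zero.
* Whether Budney's action agrees with the McClure–Smith action was raised in [Sal] and [Sak]. Koytcheff and Zhang [KZ] constructed a cactus action on the Taylor tower that is compatible with Budney's up to homotopy in each separate arity, and hence on homology operations. They left the agreement of the two actions as a conjecture.
* At a prime $p$, Boavida de Brito and Horel [BH] showed that differentials for $X_n$ change the weight by multiples of $p-1$.
* Marino and Salvatore [MaS] found by computer a nonzero mod 2 differential for $X_3$, and asked what happens in higher dimensions.

### New results

**Theorem A.** *For every multiplicative topological operad $O$ and every commutative ring $R$, the map $\varphi$ is naturally a map of $E_2$-algebras, from the McClure–Smith action to the brace action.*

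*Consequently, if $x,y$ have symbols $\bar x,\bar y$, then $xy$ and $\lambda(x,y)$ have symbols $\bar x\cup\bar y$ and $[\bar x,\bar y]$. For $R=\mathbb F_p$, the Dyer–Lashof–Cohen operations $\xi x,\zeta x$ have symbols $\xi\bar x,\zeta\bar x$.*

Brace algebras are identified with $E_2$-algebras in Proposition 2, which also fixes sign conventions. Explicit Hochschild formulas for $\xi$ and $\zeta$ are in [Tu].

**Theorem B.** *For $n\ge3$ there are maps of $E_2$-algebras*
$$K_n^{fr}\to\operatorname{Tot}fX_n,\qquad \bar K_n\to\operatorname{Tot}X_n,$$
*from Budney's action to the McClure–Smith action, which induce the Goodwillie–Weiss approximations on all partial totalizations. For $n\ge4$ they are equivalences.*

This proves the conjecture. For $n\ge4$ and every $R$, Theorems A and B together give an equivalence of $E_2$-algebras
$$C_*(\bar K_n;R)\simeq CH(C_*(X_n;R)),\tag{1}$$
with Budney's action on the left and braces on the right.

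**Theorem C.** *Let $n\ge4$, let $p$ be prime and let $R=\mathbb Z/p^r$. In degrees less than*
$$N=(n-3)\big((p-1)(n-2)+1\big)$$
*there is an isomorphism $H_*(\bar K_n;R)\cong HH(H_*(X_n;R))$. Within this range it preserves products and brackets and, for $r=1$, the operations $\xi$ and $\zeta$.*

The vanishing of differentials in this range follows from [BH]. The new point is the compatibility with operations.

For the last two results the coefficients are $\mathbb F_2$. The weight $w$ part $\mathbf H_w$ of $HH(H_*X_n)$, graded by cosimplicial degree, is independent of $n\ge2$. Let $\beta_m$ be its Bockstein for the integral complex $CH(H_*(X_{m+1};\mathbb Z))$. It depends only on the parity of $m$.

Filter $\mathbb F_2[X_1(k)]=\mathbb F_2[\Sigma_k]$ by letting $W^w$ be the annihilator of the polynomials of degree $<w$ in the indicator functions of inversions. We will see that the cosimplicial vector space $W^w/W^{w+1}$ also has cohomology $\mathbf H_w$. Let $D_0:\mathbf H_w\to\mathbf H_{w+1}$ be the connecting homomorphism, and put
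$$D_m=\beta_mD_{m-1}+D_{m-1}\beta_m\qquad(m\ge1).$$
These operators are purely algebraic. Write $\sigma$ for homology suspension and $\mathrm{sw}_i$ for the Stiefel–Whitney classes.

**Theorem D.**

*(a) For every $n\ge2$, the first possibly nonzero differential on $E^2$ in the mod 2 spectral sequence of $X_n$ is $d_n=D_{n-1}$.*

*(b) Let $n\ge4$, let $g\in H_i(SO(n-1))$ with $1\le i\le n-2$, and let $y\in H_*(\bar K_n)$ have symbol $\bar y\in\mathbf H_w$. Under rotation about the long axis, $g\cdot y$ has symbol*
$$\langle\mathrm{sw}_{i+1},\sigma g\rangle\,D_{n-2-i}\,\bar y\in\mathbf H_{w+1}.$$

**Theorem E.** *For every odd $n\ge5$, the Poisson algebra $\operatorname{gr}H_*(K_n^{fr};\mathbb F_2)$ has a Poisson-central element of degree $n-5$, none of whose lifts to $H_*(K_n^{fr};\mathbb F_2)$ is central. Hence no Poisson isomorphism splits Bousfield's filtration.*

Theorem E uses the computation of [MaS]; Theorems A–D do not. We do not decide whether $d_n\ne0$ for $n\ge4$.

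## 2. Totalization as a right adjoint

Let $\mathcal S$ be the $\infty$-category of spaces and $\mathbf D(R)$ the derived $\infty$-category of $R$.

For a non-symmetric topological operad $A$, let $\mathcal L_A$ be the operad with colours $0,1,2,\dots$ whose algebras are the non-symmetric operads under $A$. An operation in $\mathcal L_A(m_1,\dots,m_k;m)$ is a planar rooted tree with $m$ leaves whose vertices are alternately black and white. The root and leaves are attached to black vertices. The white vertices are labelled $1,\dots,k$ and have arities $m_1,\dots,m_k$. A black vertex of arity $j$ carries a point of $A(j)$. The symmetric groups act freely.

Put $\mathcal L=\mathcal L_{As}$. Its unary operations form the simplex category $\Delta$ [BB]. If every $A(j)$ is contractible, then $\mathcal L_A\to\mathcal L$ is a weak equivalence, so an operad under $A$ defines an object of $\mathrm{Alg}_{\mathcal L}(\mathcal S)$.

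We use the following known results.

**(F1)** For an operad with free symmetric group actions, the strict algebras in spaces, localized at weak equivalences, form the $\infty$-category of algebras in $\mathcal S$. The same holds for $\mathcal L$-algebras in chain complexes [PS, Ha1].

**(F2)** Passing to the free algebra monad on $\mathcal S$ identifies one-coloured $\infty$-operads with analytic monads and cartesian monad maps [GHK, Ha2].

**(F3)** Every derived endomorphism of $E_2$ is invertible, and the space of these is $O(2)$ ([Ho, Theorem 8.5] and [HKK]).

**(F4)** [MS1, §§9, 10, 13, 15] For a cosimplicial space $Y$ put
$$\Xi_k(Y)^m=\int^{m_1,\dots,m_k}\mathcal L(m_1,\dots,m_k;m)\times Y^{m_1}\times\dots\times Y^{m_k}.$$
Then $\Xi_k(\Delta^\bullet)\cong\Delta^\bullet\times F_k$, where $F_k=\Xi_k(\Delta^\bullet)^0$. For a cofibrant replacement $\tilde\Delta$ of $\Delta^\bullet$, the spaces $\mathcal D(k)=\operatorname{Hom}(\tilde\Delta,\Xi_k(\tilde\Delta))$ form an $E_2$-operad. It acts on $\operatorname{Tot}O=\operatorname{Hom}(\tilde\Delta,O^\bullet)$ by composition.

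**(F5)** [MS2, BB] The cellular chains $\mathcal B(k)=C_*^{cell}(F_k)$ form the brace operad. A cell is a tree without leaves. It acts on $CH(P)$ by the signed sum of the trees obtained by adding any number of leaves.

**Lemma 1.** *Let $\mathcal P,\mathcal Q$ be operads equivalent to $E_2$. Every functor $\Phi:\mathrm{Alg}_{\mathcal P}(\mathcal S)\to\mathrm{Alg}_{\mathcal Q}(\mathcal S)$ commuting with the forgetful functors is restriction along an equivalence $\mathcal Q\to\mathcal P$.*

*Proof.* By monadicity, $\Phi$ is restriction along a map of monads $\alpha:T_{\mathcal Q}\to T_{\mathcal P}$.

A discrete $E_2$-algebra is a commutative monoid, so $\Phi$ puts a new natural commutative monoid structure on every commutative monoid. By the Yoneda lemma, its unit is $0$ and its sum is $ax+by$ for fixed $a,b\in\mathbb N$. The unit law gives $a=b=1$.

For a finite set $S$, it follows that $\alpha_S$ commutes with the projections to the free commutative monoid $\mathbb N[S]$. The fibre of $T_{\mathcal P}(S)$ over $\sum_{s\in S}s$ is $\mathcal P(|S|)$. So $\alpha$ restricts to equivariant maps $\mathcal Q(k)\to\mathcal P(k)$.

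A natural transformation from $Z\mapsto\mathcal Q(k)\times_{h\Sigma_k}Z^k$ to $T_{\mathcal P}$ is the same as an equivariant map $\mathcal Q(k)\to T_{\mathcal P}(\{1,\dots,k\})$. Hence $\alpha$ is induced by the maps $\mathcal Q(k)\to\mathcal P(k)$, and is cartesian. Now apply (F2) and (F3). ∎

Call an $\mathcal L$-algebra *constant* if all its cosimplicial maps are equivalences. The next result is analogous to Lurie's description of $E_n$-algebras as locally constant disc algebras [Lu, §5.4.5].

**Proposition 2.** *There is a map of $\infty$-operads $\ell:\mathcal L\to E_2$ with the following properties, for $\mathcal V=\mathcal S$ or $\mathbf D(R)$.*

*(a) Restriction $\ell^*$ identifies $\mathrm{Alg}_{E_2}(\mathcal V)$ with the full subcategory of constant $\mathcal L$-algebras.*

*(b) It has a right adjoint $\ell_*$, and the counit exhibits $\ell_*O$ as $\lim O^\bullet$.*

*(c) For $\mathcal V=\mathcal S$, $\ell_*O$ is $\operatorname{Tot}O$ with the McClure–Smith action.*

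*(d) There is an equivalence $\mathrm{Alg}_{E_2}(\mathbf D(R))\simeq\mathrm{Alg}_{\mathcal B}(\mathbf D(R))$ over $\mathbf D(R)$ which takes $\ell_*P$ to $CH(P)$. On operations it is $C_*E_2(k)\simeq C_*F_k\simeq\mathcal B(k)$.*

*Proof.* Let $\ell:\mathcal L\to\mathcal E=\mathcal L\sqcup_\Delta *$ be the pushout in $\infty$-operads. Since $\Delta$ is weakly contractible, the constant diagram functor $c:\mathcal V\to\operatorname{Fun}(\Delta,\mathcal V)$ is fully faithful. This proves (a) with $\mathcal E$ in place of $E_2$.

Let $\mathbb F$ be the free $\mathcal L$-algebra functor on cosimplicial objects. It is an operadic left Kan extension [Lu, §3.1.3]:
$$\mathbb F(Y)(m)=\coprod_k\Big(\operatorname*{colim}_{(m_1,\dots,m_k)\to m}Y^{m_1}\otimes\dots\otimes Y^{m_k}\Big)_{h\Sigma_k}.$$
The indexing category is the category of simplices of the multisimplicial set $\mathcal L(\bullet,\dots,\bullet;m)$. Its classifying space is equivalent to $\Xi_k(\Delta^\bullet)^m=\Delta^m\times F_k$. Thus $\mathbb F(cZ)$ is constant, with value
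$$\coprod_k(F_k\otimes Z^{\otimes k})_{h\Sigma_k}.\tag{2}$$
It is therefore the free $\mathcal E$-algebra on $Z$.

Constant algebras are closed under sifted colimits. Each is a geometric realization of algebras $\mathbb F(cZ)$, and these are closed under finite coproducts. So $\ell^*$ preserves colimits and has a right adjoint. The equivalences
$$\operatorname{Map}(Z,\ell_*O)\simeq\operatorname{Map}(\mathbb F(cZ),O)\simeq\operatorname{Map}(cZ,O^\bullet)$$
prove (b).

Let $M:\mathrm{Alg}_{\mathcal L}(\mathcal S)\to\mathrm{Alg}_{\mathcal D}(\mathcal S)$ be the McClure–Smith functor, defined using (F1). It lifts $\lim$, so it inverts the counit, and $M\simeq(M\ell^*)\ell_*$. The functor $M\ell^*$ preserves underlying spaces, so it comes from a monad map $T_{\mathcal D}\to T_{\mathcal E}$.

To compute this map, model $\mathbb F(cZ)$ by the strict free algebra on $\tilde\Delta\times Z$, namely $\coprod_k\Xi_k(\tilde\Delta)\times_{\Sigma_k}Z^k$. By the definition of the action, the monad map is induced by evaluation at a point of $\tilde\Delta^0$:
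$$\mathcal D(k)=\operatorname{Hom}(\tilde\Delta,\Xi_k(\tilde\Delta))\to\Xi_k(\tilde\Delta)^0\simeq F_k.$$
This is an equivalence because $\Xi_k(\tilde\Delta)$ is homotopically constant. By (F2), $\mathcal E\simeq\mathcal D\simeq E_2$, and (c) follows.

For (d), repeat the argument with $CH$ in place of $M$ and the cellular chains of $\Delta^\bullet$ in place of $\tilde\Delta$. For cofibrant $Z$, the strict free algebra has arity zero part $\bigoplus_kC_*^{cell}(F_k)\otimes_{\Sigma_k}Z^{\otimes k}$, which models (2). By (F5), the arity zero component of the action of a cell is the tree with no leaves added, that is, the cell itself. So the monad map $T_{\mathcal B}\to T_{\mathcal E}$ is the stated equivalence. ∎

## 3. Proof of Theorem A

The functor $C_*:\mathcal S\to\mathbf D(R)$ is symmetric monoidal, so it commutes with $\ell^*$. Applying it to the counit gives $\ell^*C_*(\ell_*O)\to C_*O$. The adjoint is a natural $E_2$-map
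$$C_*(\ell_*O)\to\ell_*(C_*O).$$
By Proposition 2(b), its underlying map is the canonical map $C_*\lim O^\bullet\to\lim C_*O^\bullet$, which is $\varphi$. Parts (c) and (d) identify the two actions.

For the statement on symbols, put $\mathrm{Fil}^q=CH(\tau_{\ge q}C_*O)$. Here $\tau_{\ge q}$ is the subcomplex consisting of the cycles in degree $q$ and all chains in higher degrees. Operadic composition sends $\tau_{\ge q}\otimes\tau_{\ge q'}$ into $\tau_{\ge q+q'}$. We therefore have strict maps of $\mathcal B$-algebras
$$CH(C_*O)\longleftarrow\bigoplus_q\mathrm{Fil}^q\longrightarrow\bigoplus_qCH(H_q(O)[q]),$$
where the last two algebras are graded by $q$.

A cycle of degree $d$ lies in $\mathrm{Fil}^{d+s}$ exactly when its components vanish below $s$. So $x$ has symbol $\bar x$ exactly when $\varphi(x)$ and $\bar x$ come from one homogeneous class of the middle algebra. Applying an operation to such classes proves the claim. ∎

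## 4. Proof of Theorem B

**Step 1: models.** Let $I=[-1,1]$, let $D$ be the closed unit disc in $\mathbb R^{n-1}$, and let $U$ be the interior of $I\times D$. We treat both cases at once.

For $K_n^{fr}$, a *codimension zero embedding* means an orientation-preserving smooth embedding $f$. For $\bar K_n$, it means a pair $(f,h)$, where $h$ is a homotopy of $GL_n^+$-valued maps from the derivative of $f$ to a map into the contractible group $\{\operatorname{diag}(a,1,\dots,1):a>0\}$. Pairs compose by
$$(f,h)(f',h')=(ff',(h\circ f')h').$$
An increasing affine map $c$ of $\mathbb R$ is identified with $c\times\mathrm{id}$, with the constant homotopy.

Let $B$ be the monoid of such self-embeddings of $\mathbb R\times D$ that are the identity outside $I\times D$. It models $K_n^{fr}$, respectively $\bar K_n$. For a little interval $c:I\to I$, put $b^c=cbc^{-1}$.

Budney's action factors through an equivalence of operads $\mathcal C_2\to\mathcal Ov$ [Bu2]. An element of $\mathcal Ov(k)$ is a list of little intervals $c_1,\dots,c_k$ with an ordering, modulo transposing consecutive intervals with disjoint interiors. It acts by multiplying the $b_i^{c_i}$ in that order.

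Let $A$ be the non-symmetric operad of little intervals. Let $O(k)$ be the space of codimension zero embeddings $\coprod_kU\to U$. Then $A\to O$ is the standard embedding model of $E_1\to fE_n$, respectively $E_1\to E_n$. Through the little discs and Fulton–MacPherson operads, it is weakly equivalent to $As\to fX_n$, respectively $As\to X_n$ [Sal, LTV]. So we may work with $\ell_*O$.

**Step 2: the $E_2$-map.** For any $\mathcal Ov$-algebra $B$, define an operad $B\rtimes A$ with spaces $B\times A(k)$ and composition
$$(b;c)\circ_i(b';c')=(b\cdot b'^{\,c_i};\ c\circ_ic').$$
Sequential associativity holds because little intervals act by monoid homomorphisms. Parallel associativity holds because $b'^{\,c_i}$ and $b''^{\,c_j}$ commute for $i\ne j$. The map $c\mapsto(1;c)$ makes it an operad under $A$.

Its codegeneracies forget an interval, so they are equivalences. Each coface is a section of a codegeneracy. Thus $B\rtimes A$ is constant, and its arity zero space is $B$.

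By (F1) and Proposition 2(a), $B\mapsto B\rtimes A$ is a functor from $E_2$-algebras to $E_2$-algebras that preserves underlying spaces. By Lemma 1 it is induced by an automorphism of $E_2$. By (F3), this automorphism is homotopic to the identity or to a reflection. We choose the orientation of $\mathcal D\simeq\mathcal C_2$, once for all $n$, so that it is the identity. Then $B\rtimes A\simeq\ell^*B$.

For the knot monoid $B$, define
$$B\rtimes A\to O,\qquad(b;c_1,\dots,c_k)\mapsto(bc_1,\dots,bc_k).$$
This is a map of operads under $A$, because on $U$ we have $b'^{\,c_i}c_i=c_ib'$ and $b'^{\,c_i}c_j=c_j$ for $j\ne i$. Its adjoint is an $E_2$-map $e:B\to\ell_*O$. The underlying map of $e$ is
$$B\simeq\operatorname{Tot}(B\rtimes A)\to\operatorname{Tot}O.$$

**Step 3: identifying $e$.** Fix disjoint closed intervals $J_0<\dots<J_k$ in the interior of $I$. For nonempty $S\subset\{0,\dots,k\}$, let $H_S$ be the convex hull of $J_S=\bigcup_{i\in S}J_i$, with affine parametrization $h_S:I\to H_S$. The gaps of $J_S$ in $H_S$ define $g_S\in A(|S|-1)$.

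For $S\subset T$, each gap of $T$ lies either in a gap of $S$ or outside $H_S$. This defines a unary operation of $\mathcal L_A$. Its root vertex records the positions in $H_T$ of $H_S$ and of the outside gaps. Its upper vertices record the gaps of $T$ inside each gap of $S$.

These operations compose strictly and lift the standard functor $S\mapsto[|S|-1]$ to $\Delta_{\le k}$. That functor is homotopy left cofinal [Lu, Lemma 1.2.4.17]. Hence
$$\operatorname{Tot}_kO\simeq\operatorname*{holim}_{S\ne\emptyset}O(|S|-1),$$
and likewise for $B\rtimes A$.

Let $E_S$ be the space of framed embeddings $\mathbb R\setminus J_S\to\mathbb R^n$ that are standard outside $I$. In the second case, include a homotopy of the framing as in Step 1. Define $O(|S|-1)\to E_S$ by placing an embedding in $H_S\times D$, extending by the identity outside, and restricting to the core with its framing. This is natural in $S$. It is a weak equivalence, since evaluation at the midpoints of the gaps identifies both sides with the framed, respectively unframed, configuration space.

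The spaces $B\times\{g_S\}$ form an equivalent subdiagram of the diagram for $B\rtimes A$. The maps $(b;g_S)\mapsto b^{h_S}$ give an equivalence from this subdiagram to the constant diagram $B$. The composite
$$B\times\{g_S\}\to O(|S|-1)\to E_S$$
sends $(b;g_S)$ to the restriction of the framed core of $b^{h_S}$.

Thus the map $B\to\operatorname{Tot}_kO$ induced by $e$ is identified with
$$B\simeq E_\emptyset\to\operatorname*{holim}_{S\ne\emptyset}E_S.$$
This is the punctured knot model of the $k$th Goodwillie–Weiss approximation.

For $n\ge4$ and ordinary knots, its connectivity tends to infinity with $k$ [GK, Si]. Our two variants are obtained from ordinary knots by homotopy pullback along mapping spaces on $\mathbb R\setminus J_S$. These satisfy descent for the cover $\{\mathbb R\setminus J_i\}$ when $k\ge1$. So the connectivity tends to infinity for them too, and $e$ is an equivalence. ∎

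## 5. Proofs of (1) and Theorem C

Let $n\ge4$. The normalized homology of $X_n(s)$ in weight $w$ is free, with a basis indexed by forests having $w$ edges, $s$ vertices and no isolated vertex [Si]. For $w\ge1$ this forces $w+1\le s\le2w$. So weight $w\ge1$ occurs only in total degrees
$$w(n-3)\le d\le w(n-2)-1.\tag{3}$$
Weight $0$ consists of the multiples of the unit.

The map $\varphi$ is a quasi-isomorphism over every prime field [Bo, Si]. By (3), only finitely many columns contribute to each degree, so totalization commutes with change of coefficients. Hence $\varphi$ is a quasi-isomorphism over $\mathbb Z$, and then over every ring. With Theorems A and B, this proves (1).

For Theorem C we use the following result of [BH, §2]. For each $u\in\mathbb Z_p^\times$, the $p$-completion of $E_n$ has an automorphism under $E_1$ that acts by $u^w$ on homology of weight $w$.

Take $u$ to be a primitive $(p-1)$st root of unity, and let $R=\mathbb Z/p^r$. By (1) we obtain an automorphism $\psi$ of $H_*(\bar K_n;R)$ that preserves all $E_2$-operations. It acts on the spectral sequence by $u^w$ in weight $w$. Since $u^w-u^{w'}$ is a unit unless $w\equiv w'\pmod{p-1}$, differentials connect only congruent weights.

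Suppose that congruent weights $1\le w<w'$ satisfy (3) in degrees $d$ and $d'\le d$ respectively. Then
$$(w+p-1)(n-3)\le d'\le d\le w(n-2)-1.$$
This gives $w\ge(p-1)(n-3)+1$, and hence $d'\ge N$. So in degrees below $N$ we have $E^2=E^\infty$, and the weights allowed in a given degree are pairwise incongruent.

On the finite $p$-group $H_{<N}(\bar K_n;R)$, the map $\psi^{p-1}$ is unipotent. Replace $\psi$ by a suitable $\psi^{p^j}$, so that $\psi^{p-1}=1$ there. This does not change its action on $E^\infty$. The group is now the sum of its eigenspaces. Each class of $E^2$ of allowed weight $w$ and degree below $N$ has a unique lift with eigenvalue $u^w$. These lifts define the isomorphism.

Apply a $k$-ary operation to lifts of weights $w_1,\dots,w_k\ge1$, counted with multiplicity. The result has eigenvalue $u^{\sum w_i}$. The operation has degree between $0$ and $k-1$, so $\sum w_i$ satisfies (3) in the degree of the result. By Theorem A, the result has the symbol given by the corresponding Hochschild operation. It is therefore the chosen lift of that symbol. Operations on sums expand into such homogeneous operations, and the unit is preserved. ∎

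## 6. Proof of Theorem D

We compare dimensions using a reflection. This is a mod 2 analogue of the equivariant localization used by Khoroshkin and Willwacher [KW].

**Step 1: a filtration natural in the ambient space.** For a Euclidean space $V$ of dimension $m\ge0$, let $X_V$ be the Kontsevich operad of $\mathbb R\oplus V$. It is functorial for linear isometric embeddings. We have $X_V(k)\subset\prod_{i<j}S^V$, where $S^V$ is the unit sphere of $\mathbb R\oplus V$, based at the long direction.

Projection to smash products gives a map, natural in $V$,
$$C_*(X_V(k);\mathbb Z)\to\bigoplus_\Gamma\tilde C_*(S^{|\Gamma|V};\mathbb Z).\tag{4}$$
Here $\Gamma$ runs over the sets of pairs $i<j$ whose second entries are distinct. For $m>0$, the map (4) is a quasi-isomorphism by the standard basis of the cohomology of configuration spaces. For $m=0$ it is one by induction on $k$: given the order of $1,\dots,k-1$, the constant function and the inversion indicators of the pairs $(i,k)$ form a basis for the functions of the position of $k$.

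As in [ALV], apply Weiss's orthogonal calculus [We]. Its approximations $T_j$ are functorial and additive, and $V\mapsto\tilde C_*(S^{wV})$ is homogeneous of degree $w$. Put
$$W^w=\operatorname{fib}\big(C_*X_V^\bullet\to T_{w-1}C_*X_V^\bullet\big).$$
This is a cosimplicial filtration, natural in $V$. Under (4) it corresponds to the summands with $|\Gamma|\ge w$. For $m>0$ it is $\tau_{\ge wm}$. For $m=0$ it is the filtration of the introduction, because any monomial of degree $<w$ factors through $T_{w-1}$.

**Step 2: the equivariant connecting map.** Reduce mod 2. The quotient $W^w/W^{w+1}$ has homology only in degree $wm$, and $O(V)$ acts trivially on that homology. As a cosimplicial $O(V)$-object it is therefore $M_w[wm]$ with trivial action, for a cosimplicial vector space $M_w$ with basis the $\Gamma$ of size $w$. For a closed subgroup $G$, homotopy classes of $G$-maps between shifts of such objects form $\operatorname{Ext}^*_\Delta(-,-)\otimes H^*(BG)$.

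Let $V=\mathbb R^m\supset V'=\mathbb R^{m-1}$, and let $G=(\mathbb Z/2)^m$ be the diagonal subgroup, with $H^*(BG)=\mathbb F_2[t_1,\dots,t_m]$. The inclusion $V'\subset V$ induces a class $e_w$ of total degree $w$ between the weight $w$ quotients.

Its coefficient of $t_m^w$ lies in $\operatorname{Ext}^0$, so it can be computed in each arity separately. On each summand of (4), $e_w$ is the Euler class $t_m^w$ of $w(V/V')$. So this coefficient is the identity matrix. In particular, $M_w$ is independent of $V$ and has cohomology $\mathbf H_w$.

The extension $W^w/W^{w+2}$ has a connecting map
$$\kappa_V\in\operatorname{Ext}^*_\Delta(M_w,M_{w+1})\otimes H^*(BO(m))$$
of total degree $m+1$. Let $\delta_m\in\operatorname{Ext}_\Delta^{m+1}(M_w,M_{w+1})$ be its nonequivariant part. We claim that
$$\kappa_V=\sum_{i=0}^m\delta_{m-i}\,\mathrm{sw}_i.\tag{5}$$

Restriction to $G$ is injective on these groups, and naturality gives $\kappa_Ve_w=e_{w+1}\kappa_{V'}$. Each $e_w$ is monic of degree $w$ in $t_m$, and $\kappa_{V'}$ does not involve $t_m$. Comparing leading terms gives
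$$\kappa_V=t_m\kappa_{V'}+(\text{terms without }t_m).$$
Since $\kappa_V$ is symmetric in the $t_i$, it is a linear combination of elementary symmetric polynomials. By induction, the coefficient of $t_{m-i+1}\cdots t_m$ is $\delta_{m-i}$. This proves (5).

**Step 3: the group action.** Consider an extension $Q'\to Y\to Q$ of $O(V)$-objects, with trivial action on $Q$ and $Q'$. It is classified by a map $\kappa:BO(V)\to\operatorname{Map}(Q,Q'[1])$. An element $\gamma\in O(V)$ acts on $Y$ by the identity plus the composite
$$Y\to Q\xrightarrow{\Omega\kappa(\gamma)}Q'\to Y.$$

By (5), a reduced class $g\in\tilde H_i(O(V))$ with $i<m$ therefore acts on $W^w/W^{w+2}$ through the map
$$\langle\mathrm{sw}_{i+1},\sigma g\rangle\,\delta_{m-i-1}\tag{6}$$
from the weight $w$ quotient to the weight $w+1$ quotient. In particular, the off-diagonal part of a reflection is $\delta_{m-1}$.

**Step 4: Bocksteins.** Return to integer coefficients, with $m\ge1$. Choose projective resolutions $Q,Q'$ of the two quotients in cosimplicial abelian groups. Model $W^w/W^{w+2}$ by $Q\oplus Q'$, with differential
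$$d(a,b)=(da,\ \delta a+db).$$

A reflection acts on weight $w$ by $(-1)^w$. After multiplying by this sign and applying a homotopy, it has the form $(a,b)\mapsto(a,\rho a-b)$. Since it is a chain map,
$$2\delta=\rho d-d\rho.$$
Mod 2, $\delta$ represents $\delta_m$, and by Step 3, $\rho$ represents $\delta_{m-1}$.

Now totalize. If $da=2a'$, then $d(\rho a)=2(\rho a'-\delta a)$. Hence on $\mathbf H_w$ we have
$$\delta_m=\beta_m\delta_{m-1}+\delta_{m-1}\beta_m.$$
Since $\delta_0$ induces $D_0$, each $\delta_m$ induces $D_m$.

For $n=m+1\ge2$, the connecting map between consecutive rows is the differential $d_n$. This proves (a). Sinha's equivalence $\bar K_n\simeq\operatorname{Tot}X_V$ is $O(V)$-equivariant by construction, so totalizing (6) proves (b). ∎

## 7. Proof of Theorem E

Coefficients are $\mathbb F_2$. Let $\pi:K_n^{fr}\to K_n$ take the core. Its fibre is $\Omega SO(n-1)$, where a loop $\gamma$ corresponds to the embedding $(t,x)\mapsto(t,\gamma(t)x)$. The next lemma reflects the semidirect product structure of framed knots found in [Sal].

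**Lemma 3.** *For $a\in H_*(\Omega SO(n-1))$ and $y\in H_*(K_n^{fr})$,*
$$\pi_*\lambda(a,y)=\sigma(a)\cdot\pi_*y.$$

*Proof.* By Theorem B we may use Budney's action. The space $\mathcal Ov(2)\simeq S^1$ consists of two copies of the space of pairs $(c,c')$, glued along the pairs with disjoint interiors. Let $(u,v)$ be the core of $f^{c'}$.

On one copy, the product $f^{c'}\gamma^c$ has core $(u,v)$. On the other, $\gamma^cf^{c'}$ has core $(u,\gamma(c^{-1}u)v)$. Deform the latter by replacing $c^{-1}u$ with $c^{-1}((1-s)u+s\,c'(0))$ for $s\in[0,1]$.

This is a homotopy through long knots, since at each time it composes $(u,v)$ with a diffeomorphism fixing the axis. It is stationary when $c,c'$ have disjoint interiors, since $v=0$ unless $u\in c'(I)$.

The final map is $\gamma(\theta)\cdot\pi(f^{c'})$. Here $\theta:\mathcal Ov(2)\to\mathbb R/\{|t|\ge1\}$ is constant on the first copy and equals $c^{-1}c'(0)$ on the second. It has degree $\pm1$. Deforming $f^{c'}$ to $f$ proves the formula. ∎

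Let $n=2j+5$ with $j\ge0$.

**The class.** Map $\mathbb{CP}^j$ to $\Omega U(j+1)\subset\Omega SO(n-3)$ by sending a line to the loop of rotations of that line. Let $a$ be the image of the fundamental class. If $j=0$, subtract the class of the constant loop. Put $g=\sigma a$, a primitive class of degree $n-4$.

The associated bundle over $S^2\times\mathbb{CP}^j$ is $(H\otimes L)\oplus L^\perp$, where $H$ and $L$ are the Hopf and tautological line bundles. With $h=c_1(H)$ and $x=c_1(L)$, its total Chern class is $(1+x+h)/(1+x)$. Its top Chern class is $\pm hx^j$, so
$$\langle\mathrm{sw}_{n-3},\sigma g\rangle=1.$$

**Its symbol is central.** In the spectral sequence of $fX_n$, the edge map to column $1$ is the homology suspension of the framing map. So $a$ has the nonzero symbol $g\in H_{n-4}(SO(n))$.

The map $z\mapsto[g,z]=g\circ z+\sum_iz\circ_ig$ is a derivation of the operad $H_*(fX_n)$. It vanishes on the commutative algebra $H_*(SO(n))$. On $H_*(X_n)$ it is the rotation action of $g$, which vanishes because $0<n-4<n-1$. These two parts generate the operad. By Theorem A, the image of $a$ in $\operatorname{gr}H_*(K_n^{fr})$ is central.

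**The class $g$ acts nontrivially on $H_*(\bar K_n)$.** Marino and Salvatore [MaS] prove that $d_3:E^3_{-6,8}\to E^3_{-9,10}$ is nonzero for $X_3$. By Theorem D(a), there is $\bar y\in\mathbf H_4$ of cosimplicial degree $6$ with $D_2\bar y\ne0$.

In dimension $n$, the classes $\bar y$ and $D_2\bar y$ have degrees $4n-10$ and $5n-14$. Since $n\ge5$,
$$4n-11<5(n-3)\qquad\text{and}\qquad5n-13>4(n-2)-1.$$
By (3), $\bar y$ supports no differential and $D_2\bar y$ is hit by none. So $\bar y$ is the symbol of a class $y$, and Theorem D(b) gives $g\cdot y\ne0$.

**It acts nontrivially on $H_*(K_n)$.** Sinha's splitting $\bar K_n\simeq K_n\times\Omega^2S^{n-1}$ [Si] is $SO(n-1)$-equivariant, because it comes from the null-homotopy of the unit tangent map by secants.

The chains on $\Omega^2S^{n-1}=\Omega^2\Sigma^2S^{n-3}$ are, $SO(n-3)$-equivariantly, the free $E_2$-algebra on $\tilde C_*(S^{n-3})$. This complex has a contractible space of automorphisms, so $g$ acts as zero on $H_*(\Omega^2S^{n-1})$. Since $g$ is primitive, it follows that $g\cdot y'\ne0$ for some $y'\in H_*(K_n)$. The split map $\bar K_n\to K_n$ factors through $\pi$, so $y'=\pi_*y''$ for some $y''$.

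**No lift is central.** Let $a'$ have the same image as $a$ in the associated graded. By general position, $K_n$ is $(n-4)$-connected, so $a'$ comes from $H_{n-5}(\Omega SO(n-1))$. Its suspension agrees with $g$ in $H_*(SO(n))$. Since $H_*(SO(n-1))\to H_*(SO(n))$ is injective, $\sigma a'=g$. Lemma 3 gives
$$\pi_*\lambda(a',y'')=g\cdot y'\ne0.\qquad∎$$
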